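\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Mr}{M_{\mathrm{reg}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
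\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{Spin structures on manifolds of arbitrary cohomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the spin structures and the invariant spin structures of an oriented manifold on which a compact Lie group acts, with no restriction on the isotropy groups or on the cohomogeneity. In cohomogeneity one this gives a single criterion for all group diagrams, including those with exceptional orbits or disconnected isotropy groups. For simply connected manifolds of any cohomogeneity, the criterion becomes a parity condition involving the roots of the principal isotropy group. As an application, we show that the two spin halves of a simply connected cohomogeneity one manifold always glue to a spin manifold if the half sum of the positive roots of the principal isotropy algebra lies in the root lattice, and that this fails for every other algebra.
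\end{abstract}

\section{Introduction}

When a compact Lie group $G$ acts on an oriented manifold $M$, one would like to decide from the action whether $M$ is spin. One would also like to know whether $M$ has a \emph{$G$-invariant} spin structure, that is, one to which the action lifts. For a homogeneous space $G/H$, both problems come down to lifting the isotropy representation to the spin group \cite{CGT,AC,DKL}.

In cohomogeneity one, Hoelscher \cite{Ho} described the frame bundle by a group diagram and used it to compute $w_2$ for simply connected $5$-manifolds. The general problem was taken up recently by Daura Serrano and Lawn \cite{DL}. They consider connected groups acting without exceptional orbits. They assume that the principal isotropy group $H$ is connected when the orbit space is a circle, and that the non-principal isotropy groups are connected when it is an interval or a half-line. Their criteria split into cases according to the codimensions of the singular orbits and the parity of $|\pi_0(H)|$. They also show by examples that a mapping torus with spin fibre need not be spin when $H$ is disconnected, and that a union of two spin disk bundles need not be spin. In higher cohomogeneity there are criteria for particular classes of torus actions, such as quasitoric manifolds \cite{DJ}, Seifert circle bundles \cite{Ko} and polar $T^2$-actions on $5$-manifolds \cite{Go}.

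In this paper we remove all the hypotheses of \cite{DL}, including the one on the cohomogeneity. We also show that for connected $G$ the isotropy and slice representations need not be computed: they can be replaced by the adjoint representation of $H$ on its own Lie algebra $\fh$.

Section~2 collects the preliminaries. The orbits of maximal dimension form an orbifold $B$, and each singular stratum of codimension two determines an element $z_i$ of the principal isotropy group. In Section~3 we classify equivariant spin structures for an arbitrary compact group, connected or not (Theorem~\ref{thm:iso}).

In Section~4 we take $G$ connected, with universal cover $\wt G$, and write $\wt H\subset\wt G$ for the preimage of $H$. We prove (Theorem~\ref{thm:ad}) that $M$ is spin if and only if the adjoint representation has a lift
\[
\mu:\wt H\longrightarrow\Spin(\fh)
\]
which is preserved by the monodromy over $B$, sends every $z_i$ to $-1$, and whose associated class $e_\mu$ equals $w_2(B)$. Invariance is read off from the restriction of $\mu$ to $\pi_1(G)$.

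Section~5 is devoted to cohomogeneity one, where the answer depends only on the group diagram. An orientable cohomogeneity one manifold is spin if and only if some lift $\mu$ satisfies the following (Theorem~\ref{thm:c1}):
\begin{itemize}
\item if the orbit space is a circle, $\mu$ is preserved by the monodromy;
\item for each exceptional orbit $G/K$, $\mu$ extends to a lift $\wt K\to\Pin^+(\fh)$;
\item for each orbit of codimension two, $\mu(z)=-1$.
\end{itemize}
We also count the spin structures, and we treat disconnected $G$ in Theorem~\ref{thm:c1disc}.

In Section~6 we return to arbitrary cohomogeneity and suppose that $\pi_1(G)\to\pi_1(M)$ is onto. This covers all simply connected manifolds, as well as the actions with singular orbits considered in \cite{DL}. The criterion then says that an explicit integer
\[
\textstyle\sum_i p_i+2\rho_H(Y)+\langle w_2(B),s\rangle
\]
must be even for certain relations in $\wt G$, where $2\rho_H$ is the sum of the positive roots of $\fh$ (Theorem~\ref{thm:parity}). We deduce a criterion for polar actions on simply connected manifolds. We also find exactly which algebras $\fh$ allow the gluing obstruction of \cite{DL} to occur on a simply connected manifold (Theorem~\ref{thm:root}).

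Section~7 contains examples. The last one shows that, already in cohomogeneity two, the orbit space and the isotropy data do not determine whether $M$ is spin. A global condition such as $e_\mu=w_2(B)$ is therefore unavoidable.

Several of our tools are well known. The manifold $P$ of Section~2 is a version of the core of Grove and Searle \cite{GS}. The use of an equivariant two-out-of-three lemma follows \cite{DL}, and the comparison of spin structures on a space and on its regular part is familiar for orbifolds \cite{BGR}. For homogeneous spaces of equal rank the role of half sums of roots is classical; see the appendix on $\Spin^c$-structures in \cite{LS}.

\section{Preliminaries on group actions and spin structures}

Throughout, $M$ is a connected manifold without boundary and $G$ is a compact Lie group acting smoothly on $M$, not necessarily effectively. We fix an invariant metric on $M$ and an $\Ad$-invariant inner product on $\fg$. The identity component of a group $A$ is denoted by $A^0$.

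To treat both problems together, we let $\wt G$ be either $G$ itself or, when $G$ is connected, its universal covering group. We write $C$ for the kernel of $\wt G\to G$, and $\wt A$ for the preimage of a subgroup $A\subset G$. Exponentials of elements of $\fg$ are taken in $\wt G$. Our reference for transformation groups is \cite{Br}.

\subsection{Orbits of maximal dimension}

Let $H$ be a principal isotropy group, $N$ its normaliser, and $\fm=\fh^\perp\subset\fg$. Let $\Mr$ be the union of the principal and exceptional orbits.

Let $x\in M$ have isotropy group $K$ and slice representation $S=S^K\oplus S'$. The orbit of $x$ has a neighbourhood $G\times_KS$, and the orbit type stratum through $x$ has codimension $\dim S'$. We have $x\in\Mr$ if and only if $K^0$ acts trivially on $S$. Hence $M\setminus\Mr$ is a closed, locally finite union of strata of codimension at least two, and $\Mr$ is connected.

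For $x\in\Mr$, let $H_x$ be the kernel of the slice representation. Choose a component $P$ of $\{x\in\Mr:H_x=H\}$, let $L\subset N$ be its stabiliser, and put $W=L/H=\wt L/\wt H$. Let $\nu\to P$ be the bundle of normal spaces to the $G$-orbits.

\begin{lemma}\label{lem:core}
The set $P$ is a submanifold, $L$ is open in $N$, and $\Mr\cong G\times_LP$. The group $W$ acts on $P$ with finite stabilisers, $H$ acts trivially on $\nu$, and $TM|_P\cong\fm\oplus\nu$ as $L$-vector bundles.
\end{lemma}

\begin{proof}
In a tube $G\times_KS$ around $x\in\Mr$, the finite group $K/H_x$ acts effectively on $S$. A generic vector therefore has stabiliser $H_x$, so $H_x$ is conjugate to $H$. Moreover $H_{[g,v]}=gH_xg^{-1}$. Thus $x\mapsto H_x$ is a smooth equivariant map $\Mr\to G/N$. Since $\Mr$ is connected, $N$ permutes the components of its fibre transitively. This proves the first sentence.

For $x\in P$, the stabiliser in $W$ is the finite group $G_x/H$, and $H=H_x$ acts trivially on $\nu_x$. As $\fg_x=\fh$, the fundamental vector fields identify $\fm$ with the tangent space to the orbit, equivariantly under $L$.
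\end{proof}

So $B=\Mr/G=P/W$ is an orbifold with tangent bundle $\nu/W$. Its homotopy and cohomology groups are, by definition, those of
\[
\cB=(EW\times P)/W,
\]
and $w_2(B)\in H^2(\cB;\Z/2)$ is the second Stiefel--Whitney class of the bundle induced by $\nu$. If there are no exceptional orbits, then $B$ is a manifold, $\cB\simeq B$, and $w_2(B)$ has its usual meaning.

\subsection{Singular strata of codimension two}\label{sec:z}

Let $I$ index the $G$-orbits of components of the singular strata of codimension two in $M$. For $i\in I$ take a point $x_i$ in such a component, with isotropy group $K_i$ and slice $S^{K_i}\oplus S'$. Then $K_i^0$ acts on the plane $S'$ by all rotations, so a small vector $0\ne v\in S'$ defines a point $y_i$ on a principal orbit. After translating by $G$ we may assume that $y_i\in P$.

Now $K_i/H\cong S^1$, and $\fh$ is the kernel of $\fk_i\to\mathfrak{so}(S')$. Hence $\fk_i=\fh\oplus\R U_i$ with $U_i\perp\fh$ and $[U_i,\fh]=0$. We normalise $U_i$ so that $\exp(tU_i)$ rotates $S'$ by the angle $2\pi t$, and we put
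\[
z_i=\exp(U_i)\in\wt H .
\]
The loop $\exp(tU_i)y_i$, $0\le t\le1$, is a meridian of the stratum. The element $z_i$ commutes with $\wt H^0$. Since $\Ad(H)U_i\subset\{\pm U_i\}$, every conjugate of $z_i$ in $\wt H$ is $z_i^{\pm1}$. The results below hold for any choice of the points $x_i$ and $y_i$.

By general position, $\pi_1(\Mr)\to\pi_1(M)$ is onto, and its kernel is normally generated by the meridians of the singular strata of codimension two. The same holds for the total space of any bundle over $M$ with connected fibre.

\subsection{Equivariant spin structures}

For an oriented vector bundle $E$ of rank $n$, let $FE$ be the bundle of all oriented frames. A spin structure is a lift of $FE$ to the double cover $\wt{\GL}{}^+(n)$ of $\GL^+(n)$ which contains $\Spin(n)$. We use the convention $\Spin(0)=\Spin(1)=\{\pm1\}$. If a Lie group $\Gamma$ acts on $E$ preserving the orientation, a \emph{$\Gamma$-equivariant} spin structure is a spin structure together with a lift of the action commuting with the structure group. For connected $\Gamma$ such a lift is unique if it exists, and it always exists when $\Gamma$ is simply connected.

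An element of $\Gamma$ fixing a point $x$ acts on the spin fibre over $x$ by an element of $\wt{\GL}{}^+(E_x)$. Equivariant spin structures on $E_1$ and $E_2$ induce one on $E_1\oplus E_2$, and these elements multiply. Once the structure on $E_1$ is fixed, this gives a bijection between the isomorphism classes of equivariant spin structures on $E_2$ and on $E_1\oplus E_2$. This is the two-out-of-three lemma \cite[Chapter II]{LM}. Its construction is natural, so it carries group actions along.

\begin{lemma}\label{lem:twist}
Let $E\to P$ be a $W$-vector bundle with an invariant orientation, and let $E_W$ be the induced bundle over $\cB$. Let $W'\to W$ be a central extension by $\{\pm1\}$, and let $e\in H^2(\cB;\Z/2)$ be the obstruction to lifting the principal $W$-bundle $EW\times P\to\cB$ to $W'$. Then $E$ has a $W'$-equivariant spin structure on which $-1\in W'$ acts as $-1$ if and only if $e=w_2(E_W)$. In that case the isomorphism classes of such structures are in bijection with $H^1(\cB;\Z/2)$.
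\end{lemma}

\begin{proof}
Put $A=W\times\GL^+(n)$ and $A'=(W'\times\wt{\GL}{}^+(n))/\langle(-1,-1)\rangle$. A structure as in the statement is a double cover of $FE$ with an action of $A'$ which covers that of $A$, and in which the kernel of $A'\to A$ acts by deck transformations.

Since $EW$ is contractible, pullback identifies the double covers of any manifold $Y$, and their isomorphisms, with those of $EW\times Y$. A lift of an action is an isomorphism of covers over $A'\times FE$ satisfying an identity over $A'\times A'\times FE$. We may therefore replace $FE$ by $EW\times FE$, which is a principal $A$-bundle over $\cB$. Our structures become the lifts of this bundle to $A'$. The obstruction to such a lift is $e+w_2(E_W)$, and when it vanishes the lifts form a torsor over $H^1(\cB;\Z/2)$.
\end{proof}

For a Euclidean space $V$, we define $\Pin^-(V)\subset\Spin(V\oplus\R)$ and $\Pin^+(V)\subset\Spin(V\oplus\R^3)$ as the preimages of $\Or(V)$, embedded by $T\mapsto T\oplus(\det T)\,\mathrm{id}$. Both groups contain $\Spin(V)$. A reflection lifts to elements of order two in $\Pin^+(V)$. All lifts of representations are understood to be continuous homomorphisms.

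\section{Equivariant spin structures for compact group actions}

In this section $M$ is oriented, $G$ preserves the orientation, and $G$ may be disconnected. By Lemma~\ref{lem:core}, $H$ preserves the orientation of $\fm$. Let
\[
\wh L=\{(l,u)\in\wt L\times\Pin^-(\fm):u\text{ covers }\Ad(l)|_\fm\},
\]
and let $\wh H\subset\wh L$ be the preimage of $\wt H$. A lift $\lambda:\wt H\to\Spin(\fm)$ of $\Ad|_\fm$ is called \emph{stable} if its graph is normal in $\wh L$, that is, if
\[
\lambda(lhl^{-1})=u\lambda(h)u^{-1}\qquad\text{for all }h\in\wt H\text{ and }(l,u)\in\wh L.
\]
In this case $W_\lambda=\wh L/\mathrm{graph}(\lambda)$ is a central extension of $W$ by $\{\pm1\}$. We denote by $e_\lambda\in H^2(\cB;\Z/2)$ the corresponding class of Lemma~\ref{lem:twist}.

Let $\sigma$ be a $\wt G$-equivariant spin structure on $\Mr$. The group $\wt H$ acts on the spin fibre at $x\in P$ by a lift of $\Ad|_\fm\oplus\mathrm{id}_{\nu_x}$, hence by a lift $\lambda_\sigma:\wt H\to\Spin(\fm)$. Two lifts differ by a homomorphism $\wt H\to\{\pm1\}$, so a continuous family of lifts is locally constant. Thus $\lambda_\sigma$ does not depend on $x$. For the same reason it does not change if $\nu_x$ is replaced by another $H$-invariant complement of $\fm$, since these complements form an affine space.

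\begin{theorem}\label{thm:iso}
The assignment $\sigma\mapsto\lambda_\sigma$ maps the isomorphism classes of $\wt G$-equivariant spin structures on $M$ onto the set of lifts $\lambda:\wt H\to\Spin(\fm)$ such that
\begin{itemize}
\item[(1)] $\lambda$ is stable;
\item[(2)] $e_\lambda=w_2(B)$;
\item[(3)] $\lambda(z_i)=-\exp(\ad U_i|_\fm)$ in $\Spin(\fm)$ for every $i\in I$.
\end{itemize}
Every fibre of this map is in bijection with $H^1(\cB;\Z/2)$.
\end{theorem}

The theorem follows at once from the next two lemmas.

\begin{lemma}\label{lem:reg}
A lift $\lambda$ equals $\lambda_\sigma$ for some $\wt G$-equivariant spin structure $\sigma$ on $\Mr$ if and only if it satisfies (1) and (2). The isomorphism classes of such $\sigma$ are then in bijection with $H^1(\cB;\Z/2)$.
\end{lemma}

\begin{proof}
Since $\Mr\cong\wt G\times_{\wt L}P$, the structures $\sigma$ correspond by restriction to the $\wt L$-equivariant spin structures on $TM|_P$. These are the $\wh L$-equivariant ones on which $(1,-1)$ acts trivially.

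Let $\delta$ be the one-dimensional representation $\det\Ad|_\fm$ of $\wt L$, and put $E=\nu\oplus3\delta$. By Lemma~\ref{lem:core},
\begin{equation}\label{eq:split}
TM|_P\oplus4\delta\cong(\fm\oplus\delta)\oplus E ,
\end{equation}
so $E$ has an invariant orientation. The representation $4\delta$ has a lift $\kappa:\wt L\to\Spin(4)$, equal to $1$ on $\ker\delta$ and to the involution $e_1e_2e_3e_4$ elsewhere. The representation $\fm\oplus\delta$ of $\wh L$ has the lift $(l,u)\mapsto u$. These lifts are equivariant spin structures on the corresponding product bundles.

Applying the two-out-of-three lemma to \eqref{eq:split}, we see that the structures $\sigma$ correspond bijectively to the $\wh L$-equivariant spin structures on $E$ on which $(1,-1)$ acts as $-1$. An element $(h,u)\in\wh H$ acts trivially on $E$, and it acts on the spin bundle of $E$ by the sign $u^{-1}\lambda_\sigma(h)$. Hence the graph of $\lambda_\sigma$ is the intersection of $\wh H$ with the kernel of the action of $\wh L$ on this spin bundle. In particular $\lambda_\sigma$ is stable.

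It also follows that, for a stable $\lambda$, the structures with $\lambda_\sigma=\lambda$ correspond to the $W_\lambda$-equivariant spin structures on $E$ on which $-1$ acts as $-1$. Let $w\in H^1(\cB;\Z/2)$ be the class of the line bundle induced by $\delta$. As $E_W$ is orientable, $w_1(\nu_W)=w$, and therefore
\[
w_2(E_W)=w_2(B)+3w^2+3w^2=w_2(B).
\]
Lemma~\ref{lem:twist} completes the proof.
\end{proof}

\begin{lemma}\label{lem:ext}
A $\wt G$-equivariant spin structure $\sigma$ on $\Mr$ extends to $M$ if and only if $\lambda_\sigma$ satisfies (3). The extension is unique up to isomorphism.
\end{lemma}

\begin{proof}
Write $FM$ for the frame bundle of $TM$. By general position, the double cover of $F\Mr$ given by $\sigma$ extends to $FM$ if and only if it is trivial over the meridians of the strata of codimension two. By equivariance it suffices to test one meridian for each $i\in I$. An isomorphism of double covers extends uniquely across strata of codimension at least two. So the extension is unique, and the actions of $\wt G$ and of the structure group extend with it.

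Fix $i$ and drop it from the notation. We work in the tube $G\times_KS$, where $y=[1,v]$. At every point of $S$, the fundamental vector fields of $\fk^\perp$ and the constant vector fields of $S$ identify the tangent space of $M$ with $V=\fk^\perp\oplus S$. This trivialisation is $K$-equivariant. Let $A$ be the endomorphism by which $U$ acts on $V$, and let $f$ be an oriented frame of $V$. The loop
\[
t\longmapsto(\exp(tU)v,f)=\exp(tU)\cdot(v,e^{-tA}f),\qquad 0\le t\le1,
\]
is a meridian in $FM$. By the second expression, its lift is closed if and only if $z$ acts on the spin fibre at $y$ as $\exp(A)\in\wt{\GL}{}^+(V)$.

At $y$, the subspace $\fm=\fk^\perp\oplus\R U$ corresponds to $\fk^\perp\oplus\R(U\cdot v)\subset V$, and $\R v\oplus S^K$ is an $H$-invariant complement. The endomorphism $A$ equals $\ad U$ on $\fk^\perp$, vanishes on $S^K$, and generates one full rotation of the plane $S'=\R(U\cdot v)\oplus\R v$. A full rotation lifts to $-1$, and $\ad U$ vanishes on $\R U$. Hence $\exp(A)=-\exp(\ad U|_\fm)$, and the lifted meridian is closed exactly when (3) holds.
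\end{proof}

\section{Spin structures and the adjoint representation}

From now on, except in Theorem~\ref{thm:c1disc}, $G$ is connected and $\wt G$ is its universal cover, so that $C\cong\pi_1(G)$. The adjoint representation has a unique lift $\wt{\Ad}:\wt G\to\Spin(\fg)$, and we put
\[
\varepsilon_G=\wt{\Ad}|_C:C\longrightarrow\{\pm1\}.
\]
On $L$ we have $\det\Ad|_\fh=\det\Ad|_\fm$. In particular, if $M$ is oriented, then $H$ preserves the orientation of $\fh$.

Define $\wh L'$ like $\wh L$, with $\Pin^+(\fh)$ and $\Ad|_\fh$ in place of $\Pin^-(\fm)$ and $\Ad|_\fm$. A lift $\mu:\wt H\to\Spin(\fh)$ of $\Ad|_\fh$ is \emph{stable} if its graph is normal in $\wh L'$. It then defines an extension $W_\mu=\wh L'/\mathrm{graph}(\mu)$ of $W$ and a class $e_\mu\in H^2(\cB;\Z/2)$.

\begin{theorem}\label{thm:ad}
Let a compact connected Lie group $G$ act on a connected oriented manifold $M$. There is a surjection $\sigma\mapsto\mu_\sigma$ from the isomorphism classes of spin structures on $M$ onto the set of lifts $\mu:\wt H\to\Spin(\fh)$ such that
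\begin{itemize}
\item[(1)] $\mu$ is stable;
\item[(2)] $e_\mu=w_2(B)$;
\item[(3)] $\mu(z_i)=-1$ for every $i\in I$.
\end{itemize}
Every fibre is in bijection with $H^1(\cB;\Z/2)$. The structure $\sigma$ is $G$-invariant if and only if $\mu_\sigma|_C=\varepsilon_G$.
\end{theorem}

\begin{proof}
Every spin structure is $\wt G$-equivariant in a unique way, so Theorem~\ref{thm:iso} applies. The representation
\[
\fg\oplus4\delta=(\fm\oplus\delta)\oplus(\fh\oplus3\delta)
\]
of $\wt L$ has the lift $\theta(l)=\wt{\Ad}(l)\kappa(l)\in\Spin(\fg\oplus\R^4)$. For $(l,u)\in\wh L$ there is a unique $u'\in\Pin^+(\fh)$ covering $\Ad(l)|_\fh$ such that $uu'=\theta(l)$. The subgroups $\Spin(\fm\oplus\R)$ and $\Spin(\fh\oplus\R^3)$ commute. Hence $(l,u)\mapsto(l,u')$ is an isomorphism $\wh L\to\wh L'$ of extensions of $\wt L$.

This isomorphism takes the graph of a lift $\lambda$ to the graph of the lift $\mu$ defined by
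\begin{equation}\label{eq:lm}
\lambda(h)\mu(h)=\wt{\Ad}(h),\qquad h\in\wt H.
\end{equation}
Thus $\lambda$ is stable if and only if $\mu$ is, and then $e_\lambda=e_\mu$. Since $[U_i,\fh]=0$, we have $\wt{\Ad}(z_i)=\exp(\ad U_i|_\fm)$. So \eqref{eq:lm} turns condition (3) of Theorem~\ref{thm:iso} into $\mu(z_i)=-1$.

Finally, $\gamma\in C$ acts on the spin bundle by the deck transformation $\lambda_\sigma(\gamma)$. The action therefore descends to $G$ if and only if $\lambda_\sigma|_C$ is trivial. By \eqref{eq:lm}, this means $\mu_\sigma|_C=\varepsilon_G$.
\end{proof}

\begin{remark}
A possibly non-orientable manifold $M$ has a $\Pin^-$ structure if and only if the total space of $\det TM$ is spin. It has a $\Pin^+$ structure if and only if the total space of $3\det TM$ is spin. Both total spaces are orientable $G$-manifolds, so the theorem decides these questions too.
\end{remark}

\section{Spin structures on cohomogeneity one manifolds}

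Suppose that the action has cohomogeneity one. We recall Mostert's description \cite{Mo}, \cite[IV.8]{Br}, numbering the types as in \cite{DL}.
\begin{itemize}
\item In type (1), $M$ is the mapping torus of a map $gH\mapsto gnH$ with $n\in N$.
\item In type (2), $M$ is the union of two disk bundles $M_\pm=G\times_{K_\pm}\mathbb D^{l_\pm+1}$, where $K_\pm/H\cong S^{l_\pm}$.
\item In type (3), $M=G/H\times\R$.
\item In type (4), $M=G\times_K\R^{l+1}$, where $K/H\cong S^l$.
\end{itemize}
A non-principal orbit $G/K$ is exceptional when $l=0$ and has codimension two when $l=1$. In the latter case we put $z_K=\exp(U_K)$, where $U_K\in\fk$ is orthogonal to $\fh$ and $\exp(tU_K)H$, $0\le t\le1$, runs once around $K/H$.

\begin{theorem}\label{thm:c1}
Let a compact connected Lie group $G$ act with cohomogeneity one on a connected oriented manifold $M$. Call a lift $\mu:\wt H\to\Spin(\fh)$ of the adjoint representation \emph{admissible} if the following hold:
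\begin{itemize}
\item[(a)] in type (1), $\mu(nhn^{-1})=u\mu(h)u^{-1}$ for all $h\in\wt H$, where $u\in\Pin^+(\fh)$ covers $\Ad(n)|_\fh$;
\item[(b)] for each exceptional orbit $G/K$, $\mu$ extends to a lift $\wt K\to\Pin^+(\fh)$ of $\Ad|_\fh$;
\item[(c)] for each orbit $G/K$ of codimension two, $\mu(z_K)=-1$.
\end{itemize}
Then $M$ is spin if and only if there is an admissible lift. It has a $G$-invariant spin structure if and only if there is an admissible lift with $\mu|_C=\varepsilon_G$. Each admissible lift corresponds to exactly $2^r$ spin structures, where $r=1$ in type (1) and $r$ is the number of exceptional orbits in the other types.
\end{theorem}

\begin{proof}
Condition (c) is condition (3) of Theorem~\ref{thm:ad}, so we must identify conditions (1) and (2) with (a) and (b).

By Mostert's description, $\Mr\cong(G/H\times\R)/\Pi$, where $\Pi$ is a discrete group of isometries of $\R$ acting on $G/H$ through a homomorphism $\varphi:\Pi\to N/H$. In type (1), $\Pi\cong\Z$ and $\varphi(\Pi)$ is generated by $nH$. In the other types $\Pi$ is trivial, $\Z/2$ or $\Z/2*\Z/2$. It has one factor for each exceptional orbit $G/K$, and $\varphi$ maps this factor isomorphically onto $K/H$.

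We may take $P=(W\times\R)/\Pi$, with $W$ generated by $(N/H)^0$ and $\varphi(\Pi)$. Then $\cB=(EW\times\R)/\Pi$ is a $K(\Pi,1)$, and the principal $W$-bundle over it is the one associated with $\varphi$. In particular $H^1(\cB;\Z/2)$ has order $2^r$. Also $w_2(B)=0$, because $\nu$ has rank one.

The graph of any lift $\mu$ is normalised by the preimage of $\wt H$ in $\wh L'$. It is also normalised by the identity component of $\wh L'$, because continuous families of lifts are locally constant. So $\mu$ is stable if and only if its graph is normalised by the elements lying over $\varphi(\Pi)$. If this holds, then $e_\mu=0$ if and only if $\varphi$ lifts to a homomorphism $\Pi\to W_\mu$.

For $\Pi\cong\Z$, stability is condition (a), and $\varphi$ always lifts. If $\Pi$ is a free product of copies of $\Z/2$, both conditions can be checked on each factor. Consider the factor belonging to $G/K$, and let $\wh K\subset\wh L'$ be the preimage of $\wt K$. The conditions say that $\mathrm{graph}(\mu)$ is normal in $\wh K$ and that $\wh K/\mathrm{graph}(\mu)\to K/H$ splits. Equivalently, $\mathrm{graph}(\mu)$ has index two in a subgroup of $\wh K$ mapping isomorphically onto $\wt K$. This is condition (b).
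\end{proof}

The same proof, applied to Theorem~\ref{thm:iso} with $\wt G=G$, covers disconnected groups.

\begin{theorem}\label{thm:c1disc}
Let a compact Lie group $G$ act with cohomogeneity one on a connected oriented manifold $M$, preserving the orientation. Then $M$ has a $G$-invariant spin structure if and only if the isotropy representation has a lift $\lambda:H\to\Spin(\fm)$ such that:
\begin{itemize}
\item[(a)] in type (1), $\lambda(nhn^{-1})=u\lambda(h)u^{-1}$ for all $h\in H$, where $u\in\Pin^-(\fm)$ covers $\Ad(n)|_\fm$;
\item[(b)] for each exceptional orbit $G/K$, $\lambda$ extends to a lift $K\to\Pin^-(\fm)$ of $\Ad|_\fm$;
\item[(c)] for each orbit $G/K$ of codimension two, $\lambda(z_K)=-\exp(\ad U_K|_\fm)$.
\end{itemize}
\end{theorem}

Without exceptional orbits, the gluing problem for type (2) reduces to one sign. We write $z_\pm=z_{K_\pm}$.

\begin{corollary}\label{cor:glue}
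Let $M$ be an oriented manifold of type (2), and suppose that $M_+$ and $M_-$ are spin.
\begin{itemize}
\item[(1)] If $l_+\ge2$ or $l_-\ge2$, then $M$ is spin.
\item[(2)] If $l_+=l_-=1$, then $M$ fails to be spin if and only if $\mu(z_+z_-)=-1$ for every lift $\mu:\wt H\to\Spin(\fh)$.
\end{itemize}
The same statements hold for $G$-invariant spin structures, using only the lifts with $\mu|_C=\varepsilon_G$.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:c1} to $M$ and to the interiors of $M_\pm$. An orbit with $l\ge2$ imposes no condition, which gives (1).

In case (2), the pairs $(\mu(z_+),\mu(z_-))$ form a coset of a subgroup of $\{\pm1\}^2$. This coset contains a pair with first entry $-1$ and a pair with second entry $-1$. It therefore misses $(-1,-1)$ if and only if it equals $\{(-1,1),(1,-1)\}$. The lifts with $\mu|_C=\varepsilon_G$ also give a coset, so the argument applies to them as well.
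\end{proof}

\section{A parity formula}

We now make Theorem~\ref{thm:ad} numerical. The cohomogeneity is again arbitrary, but we assume that
\begin{equation}\label{eq:onto}
\text{an orbit map induces a surjection }\pi_1(G)\longrightarrow\pi_1(M).
\end{equation}
This forces $M$ to be orientable, because a loop in $G$ carries a frame back to itself. It holds when $M$ is simply connected. By van Kampen's theorem, it also holds in types (2) and (4) when the non-principal isotropy groups are connected.

Let $\ft\subset\fh$ be a maximal abelian subalgebra. We normalise the roots so that the root space of $\alpha$ is an eigenspace of $\ad Y$ with eigenvalue $2\pi\sqrt{-1}\,\alpha(Y)$, and we let $2\rho_H$ be the sum of the positive roots. If $Y\in\ft$ and $\exp Y$ acts trivially on $\fh$, then all $\alpha(Y)$ are integers and
\begin{equation}\label{eq:rho}
\exp(\ad Y|_\fh)=(-1)^{2\rho_H(Y)}\qquad\text{in }\Spin(\fh).
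\end{equation}
In the same way, $\varepsilon_G(\exp X)=(-1)^{2\rho_G(X)}$ for $X$ in a Cartan subalgebra of $\fg$ with $\exp X\in C$.

The fixed space $\fm^H$ is a subalgebra of $\fg$ which maps isomorphically onto the Lie algebra of $W$. Its inclusion in $\fg$ integrates to a homomorphism from the universal cover of $W^0$ to $\wt L$. The image of this homomorphism centralises $\wt H$, and $\pi_1(W)$ is mapped into $\wt H$. Composing with the connecting homomorphism of $EW\times P\to\cB$, we obtain a homomorphism with central image
\[
\zeta:\pi_2(\cB)\longrightarrow\pi_1(W)\longrightarrow\wt H .
\]
We fix an order on $I$ and consider the products
\begin{equation}\label{eq:rel}
\gamma=\Big(\prod_{i\in I}z_i^{p_i}\Big)\,\zeta(s)\exp(Y),\qquad p_i\in\Z,\quad s\in\pi_2(\cB),\quad Y\in\ft,
\end{equation}
in which almost all $p_i$ are zero. When $\gamma\in C$, we put
\[
d(p,s,Y)=\sum_{i\in I}p_i+2\rho_H(Y)+\langle w_2(B),s\rangle\in\Z/2 .
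\]
This makes sense because $\gamma$, $z_i$ and $\zeta(s)$ all act trivially on $\fh$, so that $\exp Y$ does too.

\begin{theorem}\label{thm:parity}
Assume \eqref{eq:onto}. The spin structures on $M$ are in bijection with the homomorphisms $\psi:C\to\{\pm1\}$ such that
\[
\psi(\gamma)=(-1)^{d(p,s,Y)}\qquad\text{for every product \eqref{eq:rel} with }\gamma\in C .
\]
Such a structure is $G$-invariant if and only if $\psi=\varepsilon_G$. The manifold $M$ is spin if and only if $d(p,s,Y)=0$ whenever $\gamma$ is the square of an element of $C$.
\end{theorem}

We first draw the topological consequences of \eqref{eq:onto}.

\begin{lemma}\label{lem:gen}
Assume \eqref{eq:onto}. Then $\cB$ is simply connected and $W$ is connected. The group $\wt H$ is generated by $\wt H^0$, $C$, the elements $z_i$ and the image of $\zeta$.
\end{lemma}

\begin{proof}
The space $(G/H\times EW\times P)/W$ is homotopy equivalent to $\Mr$, and it fibres over $\cB$ with fibre $G/H$. As $\pi_1(G/H)\cong\pi_0(\wt H)$, we get an exact sequence
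\[
\pi_2(\cB)\longrightarrow\pi_0(\wt H)\xrightarrow{\ j\ }\pi_1(\Mr)\longrightarrow\pi_1(\cB)\longrightarrow1 .
\]
This bundle contains $EW\times P$ as a subbundle with fibre $W\subset G/H$. Hence the image of the first map is the image of $\zeta$ in $\pi_0(\wt H)$.

By Section~\ref{sec:z}, $\pi_1(M)$ is the quotient of $\pi_1(\Mr)$ by the normal closure of the elements $j(z_i)$. By \eqref{eq:onto}, this quotient is generated by $j(C)$. The image of $j$ is normal, so $j$ is onto and $\pi_1(\cB)=1$. Since $P$ is connected, it follows that $W$ is connected.

The $z_i$ generate a normal subgroup of $\wt H$. Therefore $\pi_1(M)$ is the quotient of $\pi_0(\wt H)$ by the subgroup generated by the $z_i$ and the $\zeta(s)$. This quotient is generated by $C$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Since $W$ is connected, $\wt L=\wt L^0\wt H$, and every lift $\mu$ is stable. Since $\cB$ is simply connected, $H^1(\cB;\Z/2)=0$ and $H^2(\cB;\Z/2)=\Hom(\pi_2(\cB),\Z/2)$.

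Let $s\in\pi_2(\cB)$. The clutching loop of the $W$-bundle over $s$ is the image of a path $g(t)$ from $1$ to $\zeta(s)$ which centralises $\wt H$. The path $(g(t),1)$ in $\wh L'$ projects to a lift of this loop to $W_\mu$, and this lift is closed if and only if $\mu(\zeta(s))=1$. Thus $\mu(\zeta(s))=(-1)^{\langle e_\mu,s\rangle}$.

Let $\wh H'\subset\wt H\times\Spin(\fh)$ be the preimage of $\wt H$ in $\wh L'$. Let $\Lambda\subset\wh H'$ be the open subgroup generated by the identity component of $\wh H'$ and the elements
\[
(z_i,-1),\qquad\big(\zeta(s),(-1)^{\langle w_2(B),s\rangle}\big).
\]
By Theorem~\ref{thm:ad}, spin structures correspond bijectively to the lifts $\mu$ whose graph contains $\Lambda$.

Next we compute $\Lambda_0=\Lambda\cap(C\times\{\pm1\})$. Each $(z_i,-1)$ generates a normal subgroup of $\wh H'$, and the generators of the second kind form a central subgroup. The identity component of $\wh H'$ has a compact Lie algebra, so it consists of the elements $(\exp Y,\exp\ad Y|_\fh)$ with $Y\in\fh$. Hence every element of $\Lambda$ has the form
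\[
\Big(\big(\textstyle\prod_i z_i^{p_i}\big)\zeta(s)\exp Y,\ (-1)^{\sum_i p_i+\langle w_2(B),s\rangle}\exp\ad Y|_\fh\Big),\qquad Y\in\fh .
\]
Conjugation by the identity component fixes the elements of $\Lambda_0$, and it fixes $z_i$ and $\zeta(s)$. For an element of $\Lambda_0$ we may therefore assume that $Y\in\ft$. By \eqref{eq:rho}, $\Lambda_0$ is the set of pairs $(\gamma,(-1)^{d(p,s,Y)})$ coming from the products \eqref{eq:rel} with $\gamma\in C$.

Let $\psi:C\to\{\pm1\}$ be a homomorphism. By Lemma~\ref{lem:gen}, the open subgroup $\mathrm{graph}(\psi)\cdot\Lambda$ maps onto $\wt H$. So there is at most one lift $\mu$ which extends $\psi$ and whose graph contains $\Lambda$. There is one if and only if $(1,-1)\notin\mathrm{graph}(\psi)\cdot\Lambda$, that is, if and only if $\Lambda_0\subset\mathrm{graph}(\psi)$. This gives the bijection, and the statement on invariance follows from Theorem~\ref{thm:ad}.

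Finally, let $C^2\subset C$ be the subgroup of squares. A homomorphism $\psi$ as above exists if and only if $(1,-1)$ is non-zero in the $\Z/2$-vector space $(C\times\{\pm1\})/(\Lambda_0\cdot C^2)$. This means that $\Lambda_0$ contains no pair $(\gamma,-1)$ with $\gamma\in C^2$.
\end{proof}

In cohomogeneity one $\pi_2(\cB)=0$, so $s$ does not occur. It also separates off for polar actions, that is, for isometric actions on complete manifolds which have a section meeting all orbits orthogonally.

\begin{corollary}\label{cor:polar}
Let a compact connected Lie group $G$ act polarly on a simply connected manifold $M$. Then $M$ is spin if and only if the manifold $B$ is spin and $\sum_ip_i+2\rho_H(Y)$ is even whenever $\big(\prod_iz_i^{p_i}\big)\exp Y\in C^2$, with $Y\in\ft$.
\end{corollary}

\begin{proof}
Such an action is Coxeter polar \cite{AT,GZ}; see also \cite[Section 1]{Go}. This means that there are no exceptional orbits and that a chamber of the section meets every orbit exactly once. The open chamber trivialises the bundle $P\to B$, so $\zeta$ is trivial. Taking $p=0$ and $Y=0$ in Theorem~\ref{thm:parity} gives the condition $w_2(B)=0$, and taking $s=0$ gives the other one. Together they imply the general condition.
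\end{proof}

We can now say exactly when the gluing obstruction can occur on a simply connected manifold.

\begin{theorem}\label{thm:root}
For a compact Lie algebra $\fh$, the following are equivalent.
\begin{itemize}
\item[(1)] The half sum $\rho$ of the positive roots of $\fh$ lies in the root lattice.
\item[(2)] Let $M=M_+\cup M_-$ be any closed simply connected manifold with a cohomogeneity one action of a compact connected group whose principal isotropy algebra is isomorphic to $\fh$. If $M_+$ and $M_-$ are spin, then $M$ is spin.
\end{itemize}
\end{theorem}

Condition (1) holds if and only if every simple ideal of $\fh$ is of type $A_{2k}$, $C_{4k}$, $C_{4k+3}$, $D_{4k}$, $D_{4k+1}$, $E_6$, $E_8$, $F_4$ or $G_2$. In particular it holds when $\fh$ is abelian.

\begin{proof}
Condition (1) says that $2\rho(Y)$ is even whenever all roots are integral on $Y$. By \eqref{eq:rho}, this means that the inclusion of the group of inner automorphisms $\mathrm{Int}(\fh)\subset\SO(\fh)$ lifts to $\Spin(\fh)$.

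Assume (1). By Lemma~\ref{lem:gen} the group $\Pi=\pi_1(\cB)$ is trivial, so there are no exceptional orbits. By Corollary~\ref{cor:glue} we may suppose that $l_\pm=1$. Then $\wt H$ is generated by $\wt H^0$, $C$ and $z_\pm$, so it acts on $\fh$ through $\mathrm{Int}(\fh)$. Composing with the lift of $\mathrm{Int}(\fh)$ gives a lift $\mu$ with $\mu(z_+z_-)=1$. Hence $M$ is spin by Corollary~\ref{cor:glue}.

Assume that (1) fails, and suppose first that $\fh$ is semisimple. Let $Q$ be the simply connected group with Lie algebra $\fh$, and let $\mu_Q:Q\to\Spin(\fh)$ be the lift of its adjoint representation. There is a central element $a\in Q$ with $\mu_Q(a)=-1$. Embed $Q$ in $\SU(V)$ for some Hermitian space $V$. The eigenspaces of $a$ are $Q$-invariant, and its eigenvalues are roots of unity. So there is an $X\in\mathfrak{su}(V\oplus\C)$ which commutes with $Q$, generates a closed subgroup, and satisfies $\exp X=a$. Here the entry of $X$ on the summand $\C$ is chosen to make the trace zero.

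Let $J=\pi\sqrt{-1}\diag(1,-1)$, and put
\begin{gather*}
G=\SU(V\oplus\C)\times\SU(2),\qquad H=Q\times\{\pm1\},\\
U_+=(0,J),\qquad U_-=(X,J),\qquad K_\pm=Q\cdot\exp(\R U_\pm).
\end{gather*}
The groups $K_\pm$ are compact and connected, and they contain $H$ as a normal subgroup. We have $\exp(tU_\pm)\in H$ exactly when $t\in\Z$, so $K_\pm/H\cong S^1$. The resulting manifold $M$ of type (2) satisfies \eqref{eq:onto}, and hence is simply connected.

The vectors $U_\pm$ centralise the semisimple algebra $\fh$, so they are orthogonal to it. Thus $z_+=(1,-1)$ and $z_-=(a,-1)$. There are two lifts, namely $\mu(q,\epsilon)=\mu_Q(q)$ and $\mu(q,\epsilon)=\epsilon\,\mu_Q(q)$. They take the values $(1,-1)$ and $(-1,1)$ on $(z_+,z_-)$. By Theorem~\ref{thm:c1}, both $M_+$ and $M_-$ are spin and $M$ is not.

If $\fh$ has a centre of dimension $k$, apply this construction to $[\fh,\fh]$, and let $G\times\SU(2)^k$ act on $M\times(S^2)^k$.
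\end{proof}

\section{Examples}

\begin{example}
Let $M$ be orientable of cohomogeneity one, with $H$ finite. Then $\Spin(\fh)=\{\pm1\}$, and the lifts are the characters $\wt H\to\{\pm1\}$. There are no exceptional orbits, since the stabiliser of such an orbit would preserve the orientation of $\fm=\fg$ and reverse that of $\nu$. Using the trivial character in Theorem~\ref{thm:c1}(a) and in Corollary~\ref{cor:glue}, we find that $M$ is spin if and only if no $z_K$ is a product of squares in $\wt H$.

For instance, view $\SU(2)$ as the unit quaternions. Its cohomogeneity one action on $S^4$ through the five-dimensional irreducible representation has $H=Q_8$, $z_-=i$ and $z_+=j$, so the criterion is satisfied. Its action on $\C P^2$ through $\SO(3)$ has $H=\langle j\rangle$ and $z_-=-1=j^2$, so the criterion fails. Both actions have a disconnected singular isotropy group.
\end{example}

\begin{example}
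For odd $n\ge3$, the group $\SO(n)$ acts on $\R P^n$ with a fixed point and an exceptional orbit. Here $H=\SO(n-1)$ and $K\cong\Or(n-1)$. The group $\wt H=\Spin(n-1)$ is connected. It has a unique lift $\mu$, which is therefore stable, and \eqref{eq:rho} gives $\mu(-1)=(-1)^{n-3}=1$.

The element $e_{n-1}e_n\in\wt K\setminus\wt H$ has square $-1$, and its $(-1)$-eigenspace on $\fh$ has dimension $n-2$. The corresponding elements of $\Pin^+(\fh)$ are products of $n+1$ orthonormal vectors, so their square is $(-1)^{(n+1)/2}$. Condition (b) thus holds exactly when $n\equiv3\pmod4$. We recover the fact that $\R P^n$ is spin for exactly these $n$, with two spin structures.
\end{example}

\begin{example}
Let $G=\SO(5)$ and $H=\{\diag(T,\det T,1):T\in\Or(3)\}$. Then $\wt H=\Spin(3)\times\langle a\rangle$, where $a=e_1e_2e_3e_4$ has order two. There are two lifts. Both send $-1$ to $-1$, and they are distinguished by $\mu(a)=\pm1$.

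The element $n=e_4e_5$ centralises $\Spin(3)$ and satisfies $nan^{-1}=-a$, so neither lift satisfies (a). Hence the seven-manifold $\SO(5)/\Or(3)$ is spin, while the mapping torus of $n$ is orientable and not spin. This example has dimension $8$; the mapping torus with these properties in \cite{DL} has dimension $11$.
\end{example}

\begin{example}
Consider the diagram of \cite[Section 6]{DL} with $G=\SO(2n+2)$, $H=\SU(n)$, $K_+=\U(n)$ and $K_-=\SU(n)\times S^1$. In standard coordinates on the maximal torus, $U_+=(\frac1n,\dots,\frac1n,0)$ and $U_-=(0,\dots,0,1)$.

A product \eqref{eq:rel} lies in $C$ when $p_+U_++p_-U_-+Y$ is an integer vector. In that case $\gamma=(-1)^{p_++p_-}$ and $2\rho_H(Y)\equiv(n+1)p_+\pmod2$. So $d=(n+1)p_+$ whenever $\gamma=1$, and $p_+=p_-=1$ occurs. Theorem~\ref{thm:parity} shows that $M$ is spin exactly when $n$ is odd, in agreement with \cite{DL}.
\end{example}

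\begin{example}
For a quasitoric manifold, $H$ is trivial, $\wt H=C\cong\Z^n$, the orbifold $B$ is an open polytope, and the $z_i$ are the characteristic vectors. The manifold is spin if and only if some homomorphism $\Z^n\to\{\pm1\}$ sends every $z_i$ to $-1$. This is the criterion that follows from \cite{DJ}.
\end{example}

\begin{example}
Let $M_k$ be the unit sphere bundle of $\mathcal O(k)\otimes\C^3$ over $\C P^1$, with the fibrewise action of $\SU(3)$. For every $k$ the orbit space is $S^2$ and all isotropy groups are conjugate to $H=\SU(2)$.

Here $W\cong S^1$, and a generator of $\pi_1(W)$ is mapped to $\exp(\pi\sqrt{-1}\diag(1,1,-2))=-1\in\SU(2)$. So $\zeta$ sends a generator of $\pi_2(S^2)$ to $(-1)^k$. We have $-1=\exp Y$ with $2\rho_H(Y)=1$, and $w_2(S^2)=0$. By Theorem~\ref{thm:parity}, $M_k$ is spin if and only if $k$ is even. Thus condition (2) of Theorem~\ref{thm:ad} cannot be replaced by any condition on the orbit space and the isotropy representations alone, even for simply connected manifolds of cohomogeneity two.
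\end{example}

\end{document}
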